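\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorT}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathscr E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathrm F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\WF}{WF}

\title[Residue representations for all bundles in rank one]{Resonances and residue representations for all homogeneous vector bundles on symmetric spaces of real rank one}
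\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 43A85; secondary: 22E46, 58J50}

\begin{document}

\begin{abstract}
We determine the residue representations of the Laplacian on a homogeneous vector bundle over a rank-one Riemannian symmetric space of the non-compact type. No condition is put on the $K$-type $\tau$ of the bundle or on the $M$-type $\sigma$ from which the resonance comes. These representations are completely reducible, and their length is the multiplicity of $\sigma$ in $\tau$. We give their constituents and multiplicities in closed form, together with Langlands parameters, unitarity and wave front sets. We also decide which poles survive in the full resolvent, on every sheet of its Riemann surface.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The resolvent of a Laplacian on a non-compact manifold cannot be continued across the spectrum as an operator on $L^2$. On compactly supported sections it often can, and the poles of the continuation are the resonances. On a symmetric space $X=G/K$ the resolvent commutes with $G$. The image of a residue is therefore a $G$-module, called a residue representation, and one would like to identify it.

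For functions in rank one this was done by Miatello and Will \cite{MW} and by Hilgert and Pasquale \cite{HP}: all residue representations are irreducible and finite-dimensional. For functions in higher rank see \cite{MV,St,HPP}. Carron and Pedon \cite{CP} continued the resolvent on differential forms, and Will \cite{Wi} treated line bundles on complex hyperbolic spaces.

Roby \cite{R1} considered the bundle $E_\tau$ attached to any irreducible representation $\tau$ of $K$, in rank one. He wrote the continuous part of the resolvent as a sum of terms $R_\sigma$, indexed by the $M$-types $\sigma$ of $\tau$, and located the poles of each term. He identified the residue representations when $\sigma$ is trivial, and found them irreducible. In \cite{R2} he proposed an algorithm for the other $\sigma$, based on the composition series in \cite{Co}. He carried it out for differential forms and classical $G$, where a $K$-type of multiplicity two already appears.

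The aim of this paper is to give the answer for all $\tau$ and $\sigma$. We work with the following groups, where $\Phi$ is the root system of $\g_\C$, $r$ is its number of short simple roots and $2q=\dim X$. In type $A$ all roots count as short.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$G$ & $K$ & $\Phi$ & $r$ & $q$\\ \hline
$\Spin(2n,1)$, $n\ge2$ & $\Spin(2n)$ & $B_n$ & $1$ & $n$\\
$\SU(n,1)$, $n\ge1$ & $\mathrm S(\mathrm U(n)\times \mathrm U(1))$ & $A_n$ & $n$ & $n$\\
$\Sp(n,1)$, $n\ge2$ & $\Sp(n)\times\Sp(1)$ & $C_{n+1}$ & $n$ & $2n$\\
$\F_4$ & $\Spin(9)$ & $F_4$ & $2$ & $8$\\ \hline
\end{tabular}
\end{center}
The remaining case $\Spin(2n+1,1)$ is much simpler and is settled at the end of section \ref{s:res}.

Our results are expressed through a directed graph. Let $\delta_1,\dots,\delta_r$ be the short simple roots, in their order along the Dynkin diagram. The vertices are the positive short roots and $r+1$ symbols $o_0,\dots,o_r$, which count as $0$ in sums. We write $\ell(y)$ for the height of a vertex $y$. The arrows are labelled by simple roots $\gamma$. They are $\beta\xrightarrow{\gamma}\beta+\gamma$, whenever both ends are positive short roots, and
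\[
o_{i-1}\xrightarrow{\ \delta_i\ }\delta_i\xleftarrow{\ \delta_i\ }o_i\qquad(1\le i\le r).
\]
The labels of the arrows leaving $y$ are the \emph{ascents} of $y$. The highest short root $\alpha$ has none, and every other vertex has one or two.

We attach a set $S(y)$ to each vertex, starting with $S(\alpha)=\{\alpha\}$. If $y\ne\alpha$, let $\gamma$ be an ascent of $y$, and follow the arrows from $y$ as long as there is no choice.
\begin{itemize}
\item If we reach $\alpha$, we call $y$ \emph{small} and put $S(y)=\{y,\,y+\gamma\}$.
\item Otherwise we stop at a vertex, possibly $y$, with arrows to two vertices $y_1,y_2$. We call $y$ \emph{large} and put
\[
y^\sharp=y_1+y_2-y,\qquad S(y)=\{y,\ y+\gamma,\ y^\sharp-\gamma,\ y^\sharp\}.
\]
\end{itemize}
These are sets of vertices, independent of the choice of $\gamma$. They are listed in section \ref{s:rep}.

The paper is organized as follows. Section \ref{s:not} fixes the notation. To a strictly dominant integral weight $\Lambda$ and a vertex $y$ we attach there an irreducible representation $J_{\Lambda,y}$, on which the Laplacian $\Delta$ acts by $z_\Lambda=|\rho|^2-|\Lambda|^2$. It is a discrete series if $y=o_i$. If $y=\beta$ is a root, it has Langlands parameters $(MA,\sigma_{\Lambda,\beta},\ip\Lambda\beta\alpha)$ for an explicit $\sigma_{\Lambda,\beta}\in\hat M$. In particular $J_{\Lambda,\alpha}$ is the finite-dimensional representation of highest weight $\Lambda-\rho$, whose dimension we call $d(\Lambda)$. We put $m_{\Lambda,y}=[J_{\Lambda,y}:\tau]$.

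Section \ref{s:sph} studies the operator $Q_V$ of convolution with the spherical function of a representation $V$. In section \ref{s:res} we continue the full resolvent $R=(\Delta-z)^{-1}$, discrete part included. Let $\hat M(\tau)$ be the set of $M$-types of $\tau$. Each $\sigma\in\hat M(\tau)$ contributes a half-line $[z_\sigma,\infty)$ to the spectrum, with Plancherel density $p_\sigma$. Let $Y_\tau$ be the Riemann surface of the functions $t_\sigma=\sqrt{z_\sigma-z}$, equal thresholds giving the same function. On the physical sheet all $t_\sigma$ have positive real part.

Suppose that $\eta\in Y_\tau$ lies over $z_\Lambda$ and that $m_{\Lambda,y}>0$. For each root $x\in S(y)$ we shall see that $\sigma=\sigma_{\Lambda,x}$ occurs in $\tau$ and that $t_\sigma(\eta)=\pm\ip\Lambda x$. Put $\epsilon_x=0$ for the plus sign and $\epsilon_x=2$ for the minus sign. Put $\epsilon_{o_i}=1$, and define
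\[
n_{\Lambda,y}(\eta)=\sum_{x\in S(y)}(-1)^{\ell(x)}\epsilon_x .
\]

\begin{ThmIntro}\label{T1}
On compactly supported smooth sections of $E_\tau$, the resolvent is meromorphic on $Y_\tau$. Near a point $\eta$ over $z_0$ it is the sum of a holomorphic function and of
\[
\frac1{z_0-z}\sum_{\substack{z_\Lambda=z_0\\ m_{\Lambda,y}>0}}d(\Lambda)\,n_{\Lambda,y}(\eta)\,Q_{J_{\Lambda,y}}
\ +\sum_{\substack{\sigma\in\hat M(\tau)\\ z_\sigma=z_0}}\frac{\pi\,p_\sigma(0)}{2t_\sigma}\,Q_{I(\sigma,0)},
\]
where $I(\sigma,t)$ is the principal series. The image of the coefficient of $(z_0-z)^{-1}$ is the direct sum of the $m_{\Lambda,y}J_{\Lambda,y}$ with $z_\Lambda=z_0$ and $n_{\Lambda,y}(\eta)\neq0$. In particular, a point $\eta$ which is not a branch point is a resonance if and only if this sum is nonzero.
\end{ThmIntro}

Thus poles of different terms $R_\sigma$ can cancel, and the theorem says exactly when. On the \emph{opposite sheet}, where all $t_\sigma$ have changed sign, the outcome is very simple. This sheet is reached by crossing the spectrum above all the thresholds. Let $U/K$ be the compact dual of $X$.

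\begin{CorT}\label{C1}
Apart from branch points, the resonances on the opposite sheet are the $L^2$-eigenvalues of $\Delta$ and the negatives of the eigenvalues of the Casimir Laplacian on $U\times_K\tau$. The residue representation is the direct sum of the two corresponding eigenspaces. The $L^2$-eigenvalues are poles on every sheet.
\end{CorT}

Sections \ref{s:rep} and \ref{s:wf} deal with the residue representations of the individual terms $R_\sigma$, which are the ones studied in \cite{R1,R2}. Our main theorem removes the hypothesis on $\sigma$ from \cite[Theorem 2]{R1}.

\begin{ThmIntro}\label{T2}
Let $\tau\in\hat K$ and $\sigma\in\hat M(\tau)$ be arbitrary. The nonzero poles of $R_\sigma$ are simple. They are the points $t_\sigma=-\ip\Lambda\beta$ with $\sigma_{\Lambda,\beta}=\sigma$.
\begin{enumerate}
\item The residue representation at such a pole is
\[
\E_{\Lambda,\beta}\simeq\bigoplus_{y\,:\,\beta\in S(y)}m_{\Lambda,y}\,J_{\Lambda,y}.
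\]
Its length is $[\tau|_M:\sigma]$.
\item For $\Spin(2n,1)$ and $\SU(n,1)$ there is a single summand, given by \eqref{e:spin} and \eqref{e:su}. For $\Sp(n,1)$ the multiplicities are given by the product formulas of Proposition \ref{p:sp}, and for $\F_4$ by \eqref{e:f4}.
\item The $J_{\Lambda,o_i}$ are unitary. If $y$ is a root, $J_{\Lambda,y}$ is unitarizable if and only if $\ip y\gamma\ge0$ and $\ip{\Lambda-\rho}\gamma=0$ for every simple root $\gamma$ occurring in $y$.
\item The wave front set of $J_{\Lambda,y}$ is $\{0\}$ if $y=\alpha$. It is the closure of a nonzero orbit meeting $\g_\alpha$ if $y$ is small, and of the nonzero orbit meeting $\g_{\alpha/2}$ if $y$ is large.
\item The point $t_\sigma=0$ is a pole if and only if $p_\sigma(0)\ne0$. Then $I(\sigma,0)$ is a sum $D\oplus D'$ of two limits of discrete series, and the residue representation is $[D:\tau]D\oplus[D':\tau]D'$.
\end{enumerate}
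\end{ThmIntro}

For $\SU(n,1)$ two nonzero orbits meet $\g_\alpha$; section \ref{s:wf} says which one occurs.

\begin{CorT}\label{C2}
The representation $\E_{\Lambda,\beta}$ is irreducible if and only if $\sigma$ has multiplicity one in $\tau$. For $\Sp(n,1)$ every length occurs. The wave front set of $\E_{\Lambda,\beta}$ is always the closure of one nilpotent orbit. For fixed $\tau$, all but finitely many $\E_{\Lambda,\beta}$ are finite-dimensional, and equal to $[\tau|_M:\sigma]\,J_{\Lambda,\alpha}$.
\end{CorT}

Several ingredients are known. The composition series in rank one are in \cite{Hi,Kr,BK,Co}; we reprove what we need, in the uniform shape of Proposition \ref{p:comp}. The unitary dual is in \cite{BB}. For $\Spin(2n,1)$ and $\SU(n,1)$, part (2) is a reading of classical $K$-spectra. The role of the compact dual in the Plancherel formula is familiar from \cite{BO}, and the cancellation in Corollary \ref{C1} is Zuckerman's formula for a finite-dimensional character \cite{Zu}. What we add is the complete reducibility of all residue representations, their decomposition when $\tau|_M$ has multiplicities, and the description of the poles on all sheets.

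\section{General notations}\label{s:not}

\underline{Context}: The group $G$ is one of those in the table, so its complexification is simply connected. Let $G=KAN$ be an Iwasawa decomposition and $M$ the centralizer of $A$ in $K$. Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak m$, with centralizer $T$ in $M$, and put $\mathfrak h=\mathfrak t\oplus\mathfrak a$. Representations are identified with their Harish-Chandra modules.

\underline{Roots}: Choose positive roots $\Phi^+$ of $(\g_\C,\mathfrak h_\C)$ compatible with $N$. The simple roots $\gamma_1,\gamma_2,\dots$ are numbered as in Bourbaki, $\rho$ is the half sum of $\Phi^+$ and $W$ is the Weyl group. The unique positive real root is the highest short root $\alpha$. It restricts to the longest restricted root, and $\ell(\alpha)=q$. The Cartan involution acts on $\mathfrak h^*$ as the reflection $s_\alpha$, and the roots of $\mathfrak m$ are those orthogonal to $\alpha$. We scale the Killing form so that $|\alpha|=1$, and put
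\[
d(\mu)=\prod_{\gamma\in\Phi^+}\frac{\ip\mu\gamma}{\ip\rho\gamma}.
\]

\underline{The Laplace operator}: Smooth sections of $E_\tau$ form the space $C^\infty(G,\tau)$ of functions with $f(gk)=\tau(k^{-1})f(g)$. The Laplacian $\Delta$ is minus the Casimir operator.

\underline{Principal series representations}: For $\sigma\in\hat M$ let $\Lambda_\sigma$ be its highest weight plus $\rho_{\mathfrak m}$. Put $I(\sigma,t)=\Ind_{MAN}^G(\sigma\otimes e^{t\alpha}\otimes1)$, with normalized induction. Its infinitesimal character is $\Lambda_\sigma+t\alpha$, so $\Delta$ acts by $z_\sigma-t^2$, where $z_\sigma=|\rho|^2-|\Lambda_\sigma|^2$. Its character is even in $t$, and $[I(\sigma,t):\tau]=[\tau|_M:\sigma]$.

Consider the real numbers $t$ for which $\Lambda_\sigma+t\alpha-\rho$ is an integral weight restricting on $T$ to the highest weight of $\sigma$. They form a coset $\varepsilon_\sigma+\Z$, with $\varepsilon_\sigma\in\{0,\frac12\}$.

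\underline{Langlands parameters}: Let $\beta$ be a positive short root. There is a unique $w_\beta\in W$ with $w_\beta\beta=\alpha$ which keeps positive the positive roots orthogonal to $\beta$. Along an arrow between roots we have $w_{\beta+\gamma}=w_\beta s_\gamma$. Hence
\begin{equation}\label{e:sign}
\det w_\beta=(-1)^{q-\ell(\beta)}.
\end{equation}
For $\Lambda$ strictly dominant and integral, let $\sigma_{\Lambda,\beta}\in\hat M$ have highest weight $(w_\beta\Lambda-\rho)|_T$. The map
\begin{equation}\label{e:bij}
(\Lambda,\beta)\longmapsto(\sigma,t)=(\sigma_{\Lambda,\beta},\ip\Lambda\beta)
\end{equation}
is a bijection onto the pairs with $t>0$, $t\in\varepsilon_\sigma+\Z$ and $\Lambda_\sigma+t\alpha$ regular. It is characterized by $\Lambda_\sigma+t\alpha=w_\beta\Lambda$. We write $I_{\Lambda,\beta}=I(\sigma,t)$, and $J_{\Lambda,\beta}$ for its unique irreducible quotient.

\underline{Discrete series}: There are $r+1$ discrete series with infinitesimal character $\Lambda$. Each is attached to a positive system, whose simple roots are compact or non-compact. We call them $I_{\Lambda,o_i}=J_{\Lambda,o_i}$, numbered so that the non-compact simple roots for $o_i$ are the ascents of $o_i$.

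By the Langlands classification the $J_{\Lambda,y}$ are pairwise inequivalent. They exhaust the irreducible representations with the infinitesimal and central characters of $J_{\Lambda,\alpha}$. We drop $\Lambda$ from the notation when it is fixed.

\section{Spherical functions of type \texorpdfstring{$\tau$}{tau}}\label{s:sph}

Let $V$ be an admissible representation of finite length, with character $\Theta_V$. For $f\in C_c^\infty(G,\tau)$ put
\[
Q_Vf(x)=\int_G\Theta_V(g)f(xg)\,dg .
\]
Let $(P_a)$ be a basis of $\Hom_K(V,\tau)$ and $(P^a)$ the dual basis of $\Hom_K(\tau,V)$. Replace $g$ by $gk$ and average over $K$. The Schur orthogonality relations give
\begin{equation}\label{e:conv}
Q_Vf(x)=\frac1{\dim\tau}\int_G\varphi^V_\tau(x^{-1}g)f(g)\,dg,\qquad \varphi_\tau^V(g)=\sum_aP_aV(g)P^a .
\end{equation}
For a principal series, $\varphi^V_\tau$ is the spherical function of \cite{Ca,R1}. The function $Q_{I(\sigma,t)}f(x)$ is even and entire in $t$, and it decreases rapidly in vertical strips \cite[\S2]{R1}.

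By its definition, $Q_V$ depends only on the class of $V$ in the Grothendieck group. So it makes sense for virtual representations.

\begin{Prop}\label{p:ss}
Let $V=\sum n_JJ$ be a finite complex linear combination of inequivalent irreducible representations. The $K$-finite vectors in the image of $Q_V$ form a module isomorphic to $\bigoplus_{n_J\ne0}[J:\tau]\,J$.
\end{Prop}

\begin{proof}
Call this direct sum $\mathcal V$, and index the copies of $J$ by a basis $(P_a)$ of $\Hom_K(J,\tau)$. By \eqref{e:conv} we have $(\dim\tau)\,Q_V=\mathcal P\circ\mathcal T$, where
\[
\mathcal Tf=\Big(\int_GJ(g)P^af(g)\,dg\Big)_{J,a},\qquad
(\mathcal Pv)(x)=\sum_{J,a}n_JP_aJ(x^{-1})v_{J,a}.
\]
Both maps are equivariant. It is enough to show that $\mathcal T$ maps the $K$-finite sections onto $\mathcal V$, and that $\mathcal P$ is injective on $\mathcal V$.

The module $\mathcal V$ is semisimple. By Schur's lemma, a proper submodule is killed by a map $v\mapsto\sum_ac_av_{J,a}$, for some $J$ and some $(c_a)\ne0$. If this holds for the image of $\mathcal T$, then $\int J(g)(\sum c_aP^a)f(g)\,dg=0$ for all $K$-finite $f$, and by density for all $f$. Concentrating $f$ near $K$ gives $\sum c_aP^a=0$, which is absurd.

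Likewise, a nonzero submodule contains $\{(c_av)_a:v\in J\}$ for some $J$ and some $(c_a)\neq0$. If $\mathcal P$ kills it, evaluation at $x=e$ gives $\sum c_aP_a=0$, which is again absurd.
\end{proof}

\begin{Rem}
The factorization through a Poisson transform is the one used in \cite[\S4]{R1}. The difference is that we first replace the principal series by the sum of its composition factors, so that its submodule structure plays no part. The proof works for every connected semisimple group with finite center.
\end{Rem}

\section{Computation of the resonances}\label{s:res}

Apply the Plancherel formula \eqref{e:planch} to $f(x\,\cdot)$. For $z\notin\R$ this gives
\begin{equation}\label{e:R}
R=\sum_{\Lambda,i}\frac{d(\Lambda)}{z_\Lambda-z}\,Q_{J_{\Lambda,o_i}}+\sum_{\sigma\in\hat M(\tau)}R_\sigma(t_\sigma),\qquad
R_\sigma(t)=\int_0^\infty\frac{p_\sigma(\lambda)\,Q_{I(\sigma,i\lambda)}}{t^2+\lambda^2}\,d\lambda .
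\end{equation}
The first sum is finite, because $\tau$ occurs in only finitely many discrete series. The contour shift in the next lemma is that of \cite{HP,R1}. We need to keep track of its constants.

\begin{Lemma}\label{l:cont}
The function $R_\sigma$ is meromorphic on $\C$, and its nonzero poles are the points $-\ip\Lambda\beta$ with $\sigma_{\Lambda,\beta}=\sigma$. Its polar part at such a point is that of
\[
\frac{2(-1)^{\ell(\beta)}d(\Lambda)}{t^2-\ip\Lambda\beta^2}\;Q_{I_{\Lambda,\beta}} .
\]
Its polar part at $0$ is $\frac{\pi}{2t}\,p_\sigma(0)\,Q_{I(\sigma,0)}$.
\end{Lemma}

\begin{proof}
The function $h(\lambda)=p_\sigma(\lambda)Q_{I(\sigma,i\lambda)}f(x)$ is even, and holomorphic for $|\Im\lambda|<\frac12$. For $\Re t>0$,
\[
R_\sigma(t)f(x)=\frac1{2t}\int_\R\frac{h(\lambda)}{t+i\lambda}\,d\lambda .
\]
Moving the contour to $\R-\frac i4$ shows that $tR_\sigma(t)$ is holomorphic for $\Re t>-\frac14$. Let $0<\Re t<\frac14$. In the integral for $R_\sigma(-t)$, move the contour back across the pole $\lambda=-it$. We obtain
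\begin{equation}\label{e:fe}
R_\sigma(-t)=R_\sigma(t)-\frac\pi t\,p_\sigma(-it)\,Q_{I(\sigma,t)} .
\end{equation}
This continues $R_\sigma$ to $\C$ and gives the polar part at $0$. By \eqref{e:dens},
\[
-\frac\pi t\,p_\sigma(-it)=(-1)^q\,\frac{d(\Lambda_\sigma+t\alpha)}t\,\pi\cot\pi(t-\varepsilon_\sigma).
\]
The poles $t_0$ of this function with $\Re t_0>0$ are those described by \eqref{e:bij}. At $t_0=\ip\Lambda\beta$, \eqref{e:sign} gives $(-1)^qd(w_\beta\Lambda)=(-1)^{\ell(\beta)}d(\Lambda)$. Moreover $1/(t(t-t_0))$ has the same polar part there as $2/(t^2-t_0^2)$. Finally $Q_{I(\sigma,t_0)}\ne0$ by Proposition \ref{p:ss}.
\end{proof}

The next proof uses Proposition \ref{p:comp}, which is independent of this section.

\begin{proof}[Proof of Theorem \ref{T1}]
Formula \eqref{e:R} and Lemma \ref{l:cont} continue $R$ to $Y_\tau$. The terms with $t_\sigma(\eta)=0$ give the second sum in the theorem. In the other terms $t_\sigma$ is locally a holomorphic function of $z$. For $\sigma=\sigma_{\Lambda,\beta}$ we have $t_\sigma^2-\ip\Lambda\beta^2=z_\Lambda-z$. So the rest of the polar part is
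\[
\frac1{z_0-z}\sum_{z_\Lambda=z_0}d(\Lambda)\sum_x(-1)^{\ell(x)}\epsilon_x\,Q_{I_{\Lambda,x}},
\]
where $x$ runs over the vertices such that $I_{\Lambda,x}$ contains $\tau$. By Proposition \ref{p:comp}, $Q_{I_x}$ is the sum of the $Q_{J_y}$ with $x\in S(y)$. Only the $y$ with $m_y>0$ contribute, and for these $I_x$ contains $\tau$ for all $x\in S(y)$. This proves the formula. Proposition \ref{p:ss} gives the image.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The elements of $S(y)$ other than $y$ are roots, so $n_{\Lambda,o_i}(\eta)$ is always odd. On the opposite sheet $\epsilon_x=2$ for all roots $x$. If $y\neq\alpha$, the set $S(y)$ consists of the ends of one or two arrows, so $\sum_{x\in S(y)}(-1)^{\ell(x)}=0$. Therefore $n_{\Lambda,y}$ equals $2(-1)^q$ for $y=\alpha$, equals $-1$ for $y=o_i$, and vanishes otherwise. By the Peter--Weyl theorem, the sum of the $m_{\Lambda,\alpha}J_{\Lambda,\alpha}$ with $z_\Lambda=z_0$ is the eigenspace for $-z_0$ on $U\times_K\tau$. The sum of the $m_{\Lambda,o_i}J_{\Lambda,o_i}$ is the $L^2$-eigenspace on $X$.
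\end{proof}

\begin{Rem}
Let $G=\Spin(2n+1,1)$. There is no discrete series. If $\Lambda_\sigma=(l_1,\dots,l_n)$, then $p_\sigma(\lambda)$ is a positive multiple of $\prod_j(\lambda^2+l_j^2)$ \cite{Mi}. Group $\sigma$ with its Weyl conjugate $\sigma'$, obtained by changing the sign of $l_n$. It also occurs in $\tau$, and \eqref{e:fe} holds for the sum of the two terms. So the only poles are the branch points $t_\sigma=0$ with $l_n\neq0$. In that case $\sigma'\not\simeq\sigma$, and $I(\sigma,0)\simeq I(\sigma',0)$ is irreducible and unitary. By Proposition \ref{p:ss}, the residue representation is the direct sum of these, one for each such pair $\{\sigma,\sigma'\}$ with the given threshold.
\end{Rem}

\section{Residue representations}\label{s:rep}

By Lemma \ref{l:cont}, the residue representation $\E_{\Lambda,\beta}$ is the image of $Q_{I_{\Lambda,\beta}}$. In view of Proposition \ref{p:ss}, we need the composition factors of $I_{\Lambda,\beta}$ and the multiplicity of $\tau$ in each of them.

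\subsection{Composition factors}
Fix $\Lambda$. The $I_x$ and the $J_y$ are two bases of the same Grothendieck group, and $I_x-J_x$ involves only $J_y$ with $\ell(y)<\ell(x)$. The group $W$ acts on it by coherent continuation. We use two standard descriptions of this action, written here for our groups. Let $\gamma$ be a simple root.

The first concerns standard modules \cite[Chapters 7 and 8]{V1}:
\begin{equation}\label{e:coh}
\begin{aligned}
s_\gamma I_x&=-I_x&&\text{if $x$ lies on no arrow labelled $\gamma$},\\
s_\gamma I_\beta&=I_{s_\gamma\beta}&&\text{if $\beta$ is a root with $\beta\neq\gamma$, $\ip\beta\gamma\neq0$},\\
s_\gamma I_\gamma&=I_\gamma,\quad s_\gamma I_o=I_\gamma-I_{o'}&&\text{if $\gamma=\delta_i$, $\{o,o'\}=\{o_{i-1},o_i\}$}.
\end{aligned}
\end{equation}
The second is the $W$-graph of Kazhdan--Lusztig--Vogan theory \cite{V2,LV}. There is a symmetric function $\mu\ge0$ on pairs of vertices, which equals $1$ on the ends of an arrow and vanishes on pairs whose heights have the same parity, such that
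\begin{equation}\label{e:wg}
s_\gamma J_y=\begin{cases}
J_y+\sum_{x}\mu(x,y)J_x&\text{if $\gamma$ is an ascent of $y$},\\
-J_y&\text{otherwise}.
\end{cases}
\end{equation}
The sum is over the $x$ for which $\gamma$ is not an ascent.

View a function $\kappa$ on the vertices as the linear form $I_x\mapsto\kappa(x)$, and put $C_\gamma\kappa=\kappa\circ(1+s_\gamma)$. For a set $S$ of roots, \eqref{e:coh} computes $C_\gamma\one_S$ element by element:
\begin{itemize}
\item a root orthogonal to $\gamma$ contributes nothing;
\item the root $\gamma=\delta_i$ contributes $2\cdot\one_\gamma+\one_{o_{i-1}}+\one_{o_i}$;
\item any other root contributes both ends of the $\gamma$-arrow through it.
\end{itemize}

\begin{Lemma}\label{l:comb}
Let $y\xrightarrow{\gamma}x$ be the arrow leaving $y$ whose label has the smallest index. Then $C_\gamma\one_{S(x)}=\sum\one_{S(y')}$, the sum being over the neighbours $y'$ of $x$ that have $\gamma$ as an ascent.
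\end{Lemma}

A lower neighbour of $x$ has $\gamma$ as an ascent only if it is joined to $x$ by a $\gamma$-arrow. An upper neighbour $x+\gamma'$ does so only if $x\ne\gamma$, $\gamma$ is short and $\gamma'$ is a long simple root adjacent to $\gamma$. Both facts follow by pairing with $\gamma^\vee$. The lemma is checked case by case in sections \ref{ss:spin}--\ref{ss:f4}.

\begin{Prop}\label{p:comp}
In the Grothendieck group, $I_x=\sum_{y\,:\,x\in S(y)}J_y$.
\end{Prop}

\begin{proof}
Put $\kappa_y(x)=[I_x:J_y]\geq0$. We prove $\kappa_y=\one_{S(y)}$ by descending induction on $\ell(y)$, the case $y=\alpha$ being clear. Transposing \eqref{e:wg} gives
\begin{equation}\label{e:dual}
C_\gamma\kappa_x=\begin{cases}
2\kappa_x&\text{if $\gamma$ is an ascent of $x$},\\
\sum_{y'}\mu(x,y')\kappa_{y'}&\text{otherwise},
\end{cases}
\end{equation}
where $y'$ runs over the vertices with ascent $\gamma$.

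Take $y\xrightarrow{\gamma}x$ as in Lemma \ref{l:comb}, and compare the lemma with \eqref{e:dual}. The terms of the upper neighbours of $x$ cancel by induction. There remains
\[
\sum_{y'\xrightarrow{\gamma}x}\one_{S(y')}=\sum_{y'\xrightarrow{\gamma}x}\kappa_{y'}+\sum_{y''}\mu(x,y'')\kappa_{y''},
\]
where $y''$ has ascent $\gamma$ and is not a neighbour of $x$. If such a $y''$ contributes, it lies in one of the sets $S(y')$, since $\kappa_{y''}(y'')=1$. Hence $y''=(y')^\sharp-\gamma$. But $\ell((y')^\sharp)\equiv\ell(y')$ modulo $2$, so $\ell(y'')\equiv\ell(x)$ and $\mu(x,y'')=0$. The last sum therefore vanishes. If $y$ is a root, we are done.

For the remaining vertices we have shown that
\[
\kappa_{o_{i-1}}+\kappa_{o_i}=\one_{S(o_{i-1})}+\one_{S(o_i)}\qquad(1\le i\le r).
\]
So it suffices to prove $\kappa_o\ge\one_{S(o)}$ for each $o=o_i$. Let $\gamma$ be an ascent of $o$. The equation $C_\gamma\kappa_o=2\kappa_o$ shows that $\kappa_o(\gamma)=1$, that $\kappa_o$ vanishes on the roots orthogonal to $\gamma$, and that it takes equal values at the ends of a $\gamma$-arrow between roots. This gives the inequality if $o$ is small or has two ascents.

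Three vertices are left: $o_n$ for $\Sp(n,1)$, and $o_0,o_2$ for $\F_4$. Let $o'$ be the other vertex with an arrow to $\gamma$, and $\gamma'$ the second ascent of $o'$. In the notation of the lists below, the pairs $(o^\sharp,\gamma')$ are
\[
(e_{n-1}+e_n,\ \gamma_{n-1}),\qquad(0121,\ \gamma_4),\qquad(1232,\ \gamma_3).
\]
In each case $o^\sharp\perp\gamma'$. So $\kappa_{o'}$ vanishes at $o^\sharp$, hence also at $o^\sharp-\gamma$, and $\kappa_o\geq1$ at these two vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, (1) and (5)]
Lemma \ref{l:cont} gives the poles, and Propositions \ref{p:ss} and \ref{p:comp} give the decomposition. As each composition factor occurs once, the length is $\sum m_y=[I_\beta:\tau]=[\tau|_M:\sigma]$.

By \eqref{e:p}, $p_\sigma(0)\neq0$ exactly when $\varepsilon_\sigma=0$ and $\Lambda_\sigma$ is orthogonal to no root except $\pm\alpha$. The dominant conjugate of $\Lambda_\sigma$ then lies on a single wall, that of some $\delta_i$. Translate the identity $I_{\delta_i}=I_{o_{i-1}}+s_{\delta_i}I_{o_i}$ to this wall. It shows that the unitary representation $I(\sigma,0)$ is the sum of the limits of $J_{o_{i-1}}$ and $J_{o_i}$. These are irreducible and inequivalent \cite[Chapter XII]{Kn}, and Proposition \ref{p:ss} applies.
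\end{proof}

\subsection{Unitarity}
We use the following results. An irreducible representation with the infinitesimal character of a finite-dimensional one is unitarizable if and only if it is a module $A_{\mathfrak q}(\lambda)$ \cite{V3,SR}. Here $\mathfrak q=\mathfrak l+\mathfrak u$ is a $\theta$-stable parabolic subalgebra with real Levi factor, and $\lambda$ is a unitary character of $L$, dominant for $\mathfrak u$. If $L$ is compact, this is a discrete series. Otherwise we may assume $\mathfrak h\subset\mathfrak l$. Then the Langlands parameter $\Lambda_\sigma+t\alpha$ is conjugate under $M$ to $\lambda+\rho(\mathfrak u)+\rho_{\mathfrak l}$, where $\rho_{\mathfrak l}$ refers to positive roots of $\mathfrak l$ compatible with $N$ \cite[Theorem 6.16]{VZ}.

\begin{proof}[Proof of Theorem \ref{T2}, (3)]
Let $\beta$ be a root and suppose $J_{\Lambda,\beta}=A_{\mathfrak q}(\lambda)$. We may assume $w_\beta\Lambda=\lambda+\rho(\mathfrak u)+\rho_{\mathfrak l}$. Then $w_\beta^{-1}\mathfrak q$ is a standard parabolic subalgebra, attached to a set $\Gamma$ of simple roots, and $\Lambda-\rho=w_\beta^{-1}\lambda$ is orthogonal to $\Gamma$. Since $\alpha$ is a dominant root of $\mathfrak l$, the root $\beta$ lies in the span of $\Gamma$ and is dominant for $\Gamma$. This proves necessity.

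Conversely, assume the conditions. Let $\Gamma$ be the set of simple roots occurring in $\beta$, and let $\mathfrak q$ be the image under $w_\beta$ of the corresponding standard parabolic subalgebra. The Cartan involution and complex conjugation act on the roots as $s_\alpha$ and $-s_\alpha$, and $\alpha$ is a root of $\mathfrak l$. So $\mathfrak q$ is $\theta$-stable with real Levi factor. The weight $\lambda=w_\beta(\Lambda-\rho)$ defines a unitary character of $L$, and $A_{\mathfrak q}(\lambda)$ has parameter $w_\beta\Lambda$.
\end{proof}

We now go through the four cases. In each we check Lemma \ref{l:comb} and prove Theorem \ref{T2}, (2). Symbols which are not vertices are to be omitted from the lists.

\subsection{Case of \texorpdfstring{$\Spin(2n,1)$}{Spin(2n,1)}}\label{ss:spin}
The arrows are $e_{i+1}\xrightarrow{\gamma_i}e_i$ and $o_0,o_1\xrightarrow{\gamma_n}e_n$, and every vertex other than $\alpha=e_1$ is small. Since $S(e_i)=\{e_i,e_{i-1}\}$ and $e_{i-1}\perp\gamma_i$, Lemma \ref{l:comb} holds.

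Here $\tau|_M$ is multiplicity free, so $\E_{\Lambda,\beta}$ is the composition factor $J_y$ of $I_\beta$ containing $\tau$. Let $\lambda=\Lambda-\rho$, and let $(a_1,\dots,a_n)$ be the highest weight of $\tau$. The $K$-spectra of \cite{Hi}, obtained by cutting the interlacing conditions at $|a_j|=\lambda_j$, give
\begin{equation}\label{e:spin}
y=e_{k+1},\qquad k=\#\{j:|a_j|>\lambda_j\}.
\end{equation}
For $k=n$ this means the discrete series with Harish-Chandra parameter $(\Lambda_1,\dots,\Lambda_{n-1},\pm\Lambda_n)$, the sign being that of $a_n$.

\begin{Ex}
For $k$-forms with $0<k<n$ and $\Lambda=\rho$, we get $y=e_{k+1}$. Both terms $R_\sigma$ have a pole over $z=0$. By Theorem \ref{T1}, the full resolvent has a pole there only if exactly one of the two square roots has changed sign.
\end{Ex}

\subsection{Case of \texorpdfstring{$\SU(n,1)$}{SU(n,1)}}\label{ss:su}
Write $(i,j)=e_i-e_j$ for $1\le i<j\le n+1$, and $(i,i)=o_{i-1}$. The arrows lower $i$ or raise $j$ by one, and
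\[
S(i,j)=\{i-1,i\}\times\{j,j+1\}.
\]
Let $y=(i,j)$ with $i\ge2$, so that $x=(i-1,j)$ and $\gamma=\gamma_{i-1}$. If $i<j$, the elements of $S(x)$ with first index $i-2$ are orthogonal to $\gamma$, and the others contribute $\one_{S(y)}$. If $i=j$, then $x=\gamma$ and $(i-2,i+1)\perp\gamma$. The roots $(i-2,i)$ and $(i-1,i+1)$ contribute the arrows from $(i-2,i-1)$ and from $(i,i+1)$. The total is $\one_{S(i,i)}+\one_{S(i-1,i-1)}$, which also covers $y=(1,1)$. Finally, for $y=(1,j)$ with $j\ge2$, use $(1,j+2)\perp\gamma_j$. This proves Lemma \ref{l:comb}.

Again $\tau|_M$ is multiplicity free. Write the highest weight of $\tau$ as $(a_1\ge\dots\ge a_n;a_{n+1})$, with the same sum of coordinates as $\lambda=\Lambda-\rho$. The $K$-spectra of \cite{Kr} give $\E_{\Lambda,\beta}=J_y$ with
\begin{equation}\label{e:su}
y=\big(1+\#\{k\le n:a_k>\lambda_k\},\ \ n+1-\#\{k\le n:a_k<\lambda_{k+1}\}\big).
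\end{equation}

\subsection{Case of \texorpdfstring{$\Sp(n,1)$}{Sp(n,1)}}\label{ss:sp}
Put $\bar\jmath=2n+3-j$ and $e_{\bar\jmath}=-e_j$. The vertices are the pairs $(i,j)$ with $1\le i<j\le\bar\imath$, where $(i,j)=e_i+e_j$ and $(i,\bar\imath)=o_{i-1}$. The arrows lower one index by one, and
\begin{align*}
S(i,j)&=\{i-1,i\}\times\{j-1,j\}\qquad(j\ge i+2),\\
S(i,i+1)&=\{(i,i+1),\ (i-1,i+1),\ (i-2,i),\ (i-2,i-1)\}.
\end{align*}
Let $y=(i,j)$ with $i\ge2$, so that $x=(i-1,j)$ and $\gamma=\gamma_{i-1}$.
\begin{itemize}
\item If $j\ge i+2$, the computation is that of section \ref{ss:su}.
\item If $j=i+1<\bar\imath$, then $(i-1,i)$ and $(i-2,i+1)$ are orthogonal to $\gamma$, and $(i-2,i)$ contributes the arrow to $(i-2,i-1)$. The total is $\one_{S(y)}$.
\item If $y=o_n$, then $x=\gamma_n$ and $(n,n+1)\perp\gamma_n$. The roots $(n-1,n+1)$ and $(n-1,n+2)$ contribute the arrows to $(n-1,n)$ and from $(n-1,n+3)$. The total is $\one_{S(o_n)}+\one_{S(o_{n-1})}$.
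\end{itemize}
The vertex $o_0$ has been covered with $o_1$. For any other $y=(1,j)$ we have $x=(1,j-1)$. The root $(1,j-2)$ is orthogonal to $\gamma$ unless $j=n+3$, when it contributes the term $\one_{S(1,n+1)}$ of the upper neighbour. This proves Lemma \ref{l:comb}.

By Proposition \ref{p:comp}, the composition factors of $I_{(i,j)}$ are therefore
\begin{equation}\label{e:spcomp}
\begin{array}{ll}
\{i,i+1\}\times\{j,j+1\}&\text{if }j\ge i+3,\\
\{i,i+1\}\times\{j,j+1\}\ \text{ and }\ (i+2,i+3)&\text{if }j=i+2,\\
(i,i+1),\ (i,i+2),\ (i+2,i+3)&\text{if }j=i+1.
\end{array}
\end{equation}

We turn to the multiplicities. Write $\tau=\tau'\boxtimes\tau''$, where $\tau'$ is a representation of $\Sp(n)$ with infinitesimal character $A_1>\dots>A_n>0$. Let $\Lambda=(\Lambda_1>\dots>\Lambda_{n+1}>0)$. Put $\Lambda_0=\infty$, $A_{n+1}=\Lambda_{n+2}=0$ and $\cA_k=[A_{k+1},A_k]$. For an integer $c$ let
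\[
[c]=\frac{\zeta^c-\zeta^{-c}}{\zeta-\zeta^{-1}} .
\]
For $c>0$ this is the character of the $c$-dimensional irreducible representation of $\Sp(1)$. If $\mathcal I$ is an interval of length $c$, we write $[\mathcal I]=[c]$, and $[\emptyset]=0$. Define
\[
g_{k,l}=\big[\cA_k\cap[\Lambda_{l+1},\Lambda_l]\big],\qquad
\Pi_{ij}=\prod_{k=1}^{i-1}g_{k,k-1}\prod_{k=i}^{j-1}g_{k,k}\prod_{k=j}^{n}g_{k,k+1}.
\]
For $1\le l\le n+1$, let $u_l$ be the point of $[\Lambda_l,\Lambda_{l-1}]$ closest to $A_l$, and $v_l$ the point of $[\Lambda_{l+1},\Lambda_l]$ closest to $A_l$.

\begin{Prop}\label{p:sp}
The character of $\Sp(1)$ on $\Hom_{\Sp(n)}(\tau',J_{\Lambda,y})$ is $\chi_y$, where
\begin{align*}
\chi_{(i,\bar\jmath)}&=[u_i+v_j]\,\Pi_{ij}&&(1\le i\le j\le n+1),\\
\chi_{(i,j+1)}&=[u_i-v_j]\,\Pi_{ij}&&(1\le i<j\le n+1),\\
\chi_{(i,i+1)}&=[\Lambda_i-v_i]\,\Pi_{ii}&&(1\le i\le n+1).
\end{align*}
Thus $m_{\Lambda,y}$ is the multiplicity of $\tau''$ in an explicit tensor product of $n+1$ irreducible representations of $\Sp(1)$, or zero if one of the factors vanishes.
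\end{Prop}

The formulas agree where they overlap, because $v_{n+1}=0$ and $u_{n+1}=\Lambda_{n+1}$.

\begin{proof}
Extend $J_y\mapsto\chi_y$ linearly to the Grothendieck group. We check that it takes the correct values on a basis.

\underline{Step 1: some identities.} For all integers $x,x',p,c$,
\begin{equation}\label{e:ptol}
[x-x'][p+c]=[p-x'][x+c]+[x-p][x'+c].
\end{equation}
Indeed both sides are linear combinations of $\zeta^p$ and $\zeta^{-p}$, and they agree at $p=x$ and $p=x'$. Put $h_{k,l}=\big[\cA_k\cap[\Lambda_{l+1},\Lambda_{l-1}]\big]$. Cutting this interval at $p=\Lambda_l$ gives
\begin{align}
h_{l,l}\,[\Lambda_l+c]&=g_{l,l}\,[u_l+c]+g_{l,l-1}\,[u_{l+1}+c],\label{e:cut1}\\
h_{l-1,l}\,[\Lambda_l+c]&=g_{l-1,l}\,[v_{l-1}+c]+g_{l-1,l-1}\,[v_l+c].\label{e:cut2}
\end{align}
These are \eqref{e:ptol} if $\Lambda_l$ is interior to the interval. Otherwise one term on the right vanishes and the other equals the left side.

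Next, $g_{k,k-1}\neq0$ forces $A_k>\Lambda_k$, and $g_{k,k+1}\ne0$ forces $A_{k+1}<\Lambda_{k+1}$. For $l\le n$ it follows that
\begin{equation}\label{e:alt}
\chi_{(l+1,l+2)}=g_{l,l+1}\Pi_{l+1,l+1}=g_{l,l-1}\Pi_{ll}=[u_l-\Lambda_l]\,\Pi_{ll}.
\end{equation}
For $l=n+1$ the last expression is $0$, and $(l+1,l+2)$ is not a vertex. Since one of $u_l,v_l$ equals $\Lambda_l$, we also get
\begin{equation}\label{e:five}
[u_l-v_l]\,\Pi_{ll}=\chi_{(l,l+1)}+\chi_{(l+1,l+2)}.
\end{equation}

\underline{Step 2: the principal series.} Let $\sigma'$ be the representation of $\Sp(n-1)$ with infinitesimal character $L_1>\dots>L_{n-1}>0$, and put $L_0=\infty$, $L_n=0$. By \cite{Le,WY}, the commuting $\Sp(1)$ acts on $\Hom_{\Sp(n-1)}(\sigma',\tau')$ with character $\prod_{k=1}^n\big[\cA_k\cap[L_k,L_{k-1}]\big]$.

Let $\beta=e_i\mp e_j$ with $i<j\le n+1$. Then $\sigma_{\Lambda,\beta}=\sigma'\boxtimes[\Lambda_i\pm\Lambda_j]$, where $L$ is $\Lambda$ with $\Lambda_i$ and $\Lambda_j$ deleted. By Frobenius reciprocity, the true value on $I_\beta$ is $[\Lambda_i\pm\Lambda_j]$ times the product above. If $j\ge i+2$, this is
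\[
[\Lambda_i\pm\Lambda_j]\,h_{i,i}\,h_{j-1,j}\prod_{k<i}g_{k,k-1}\prod_{i<k<j-1}g_{k,k}\prod_{k\ge j}g_{k,k+1}
=\sum_{\substack{i'\in\{i,i+1\}\\ j'\in\{j-1,j\}}}[u_{i'}\pm v_{j'}]\,\Pi_{i'j'},
\]
by \eqref{e:cut1} and \eqref{e:cut2}. The right side is the sum of the $\chi_y$ over the factors listed in \eqref{e:spcomp}. For $\beta=e_i+e_{i+2}$ one uses \eqref{e:five} to see this.

Now let $j=i+1$. Put $p=\Lambda_i$, $p'=\Lambda_{i+1}$ and $[x',x]=\cA_i\cap[\Lambda_{i+2},\Lambda_{i-1}]$. If this interval has no interior, everything vanishes. Otherwise remove the common factor $\prod_{k<i}g_{k,k-1}\prod_{k>i}g_{k,k+1}$. By \eqref{e:spcomp} and \eqref{e:alt}, we must prove
\begin{align*}
[x-x'][p+p']&=g_{i,i+1}[u_i+v_i]+g_{i,i}[u_i+v_{i+1}]+g_{i,i-1}[u_{i+1}+v_{i+1}],\\
[x-x'][p-p']&=g_{i,i+1}[p-v_i]+g_{i,i}[u_i-v_{i+1}]+g_{i,i-1}[u_{i+1}-p'].
\end{align*}
If $A_i\le p$, then $u_i=p$ and $g_{i,i-1}=0$, and both follow from \eqref{e:cut2}. If $A_{i+1}\ge p'$, then $v_{i+1}=p'$ and $g_{i,i+1}=0$, and both follow from \eqref{e:cut1}. In the remaining case $(u_i,v_i,u_{i+1},v_{i+1})=(x,p,p',x')$. The second identity is then trivial. The first follows by applying \eqref{e:ptol} to $[x-x'][p+p']$ and then to $[p-x'][p'+x]$.

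\underline{Step 3: completing the basis.} For $1\le j\le n+1$ put $E_j=s_{\gamma_{j-1}}\cdots s_{\gamma_1}J_{o_0}$. By \eqref{e:coh} and \eqref{e:spcomp},
\[
E_j=\sum_{k=1}^j(-1)^{k-1}I_{(k,\bar\jmath)}=J_{(1,\bar\jmath)}+J_{(1,\overline{j-1})},
\]
the last term being absent for $j=1$. So the $E_j$ and the principal series form a basis. Let now $L_1>\dots>L_n$ be $\Lambda$ with $\Lambda_j$ deleted, and $L_{n+1}=0$. Our formulas assign to $E_j$ the value
\begin{equation}\label{e:Ej}
[\Lambda_j+\max(A_1,L_1)]\prod_{k=1}^n\big[\cA_k\cap[L_{k+1},L_k]\big].
\end{equation}
For $j\ge2$ this is \eqref{e:cut2} with $c=u_1$. For $j=1$ it holds because $u_1+v_1=\Lambda_1+\max(A_1,\Lambda_2)$.

On the other hand, $E_j$ is the member with parameter $\Lambda'=(\Lambda_j;L_1,\dots,L_n)$ of the coherent family through $J_{o_0}$. Blattner's formula holds for the whole family \cite{HS}, \cite[Theorem 6.3.12 and \S7.2]{V1}. It says that the $K$-type with infinitesimal character $\nu$ has multiplicity
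\[
\sum_{w\in W_K}\det(w)\,\wp(w\nu-\Lambda'-ne_1),
\]
where $\wp$ is the partition function of the non-compact positive roots $e_1\pm e_k$. We have
\[
\frac{\zeta}{(1-\zeta\xi)(1-\zeta\xi^{-1})}=\frac\zeta{1-\zeta^2}\sum_{c\in\Z}\zeta^{|c|}\xi^c,\qquad
\frac{\zeta\,(\zeta^{|a-b|}-\zeta^{a+b})}{1-\zeta^2}=\zeta^{\max(a,b)}[\min(a,b)].
\]
So the alternating sum over the Weyl group of $\Sp(n)$ has the generating function
\[
\zeta^{\Lambda_j}\det\Big(\zeta^{\max(A_k,L_l)}[\min(A_k,L_l)]\Big)_{k,l}
=\zeta^{\Lambda_j+\max(A_1,L_1)}\prod_{k=1}^n\big[\cA_k\cap[L_{k+1},L_k]\big].
\]
The equality is the product formula for the minors of a single-pair (Green's) matrix \cite[Chapter II, \S3]{GK}, together with $\zeta^b[a]-\zeta^a[b]=[a-b]$. Antisymmetrizing in $\zeta$ and dividing by $\zeta-\zeta^{-1}$ gives \eqref{e:Ej}.
\end{proof}

\subsection{Case of \texorpdfstring{$\F_4$}{F4}}\label{ss:f4}
Write $abcd$ for $a\gamma_1+b\gamma_2+c\gamma_3+d\gamma_4$, so that $\alpha=1232$, $\delta_1=0010$ and $\delta_2=0001$. The table lists the indices of the ascents of $y$, and the elements of $S(y)$ other than $y$. The small vertices are on the left.
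\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$y$&ascents&$S(y)\setminus\{y\}$&$y$&ascents&$S(y)\setminus\{y\}$\\ \hline
1231&4&1232&0111&1, 3&1111, 0121, 1121\\
1221&3&1231&0110&1, 4&1110, 0111, 1111\\
1121&2&1221&0011&2&0111, 1121, 1221\\
1111&3&1121&0010&2, 4&0110, 0011, 0111\\
0121&1&1121&0001&3&0011, 1221, 1231\\
1110&4&1111&$o_0$&3&0010, 0111, 0121\\
&&&$o_1$&3, 4&0010, 0001, 0011\\
&&&$o_2$&4&0001, 1231, 1232\\ \hline
\end{tabular}
\end{center}
One reads from the table that $C_\gamma\one_{S(x)}=\one_{S(y)}$ in Lemma \ref{l:comb}, with four exceptions:
\begin{align*}
C_{\gamma_3}\one_{S(1121)}&=\one_{S(1111)}+\one_{S(1221)},&
C_{\gamma_3}\one_{S(0010)}&=\one_{S(o_0)}+\one_{S(o_1)},\\
C_{\gamma_3}\one_{S(0011)}&=\one_{S(0001)}+\one_{S(0111)},&
C_{\gamma_4}\one_{S(0001)}&=\one_{S(o_1)}+\one_{S(o_2)}.
\end{align*}
These are the sums predicted by the lemma, whose proof is now complete.

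Write $x\le y$ if there is a directed path, possibly empty, from $x$ to $y$. Solving the triangular system of Proposition \ref{p:comp} gives
\begin{equation}\label{e:f4}
m_{\Lambda,y}=\sum_{x\le y}(-1)^{\ell(y)-\ell(x)}\,c(x,y)\,[I_{\Lambda,x}:\tau].
\end{equation}
Here $c(x,y)=2$ if $x\le y^\flat$, where $y^\flat=o_0,\ o_0,\ 0011,\ 0001,\ o_2$ for $y=0111$, $1111$, $1121$, $1221$, $1231$ respectively. In all other cases $c(x,y)=1$. For a root $x$, the number $[I_{\Lambda,x}:\tau]=[\tau|_M:\sigma_{\Lambda,x}]$ is given by the branching rule of \cite[\S6]{BS}. For $x=o_i$ it is given by Blattner's formula \cite{HS}.

\begin{Ex}
Let $\tau$ be the complement of the spin representation in $\C^9\otimes\C^{16}$. In terms of dimensions, $\tau|_M=1+7+2\cdot8+21+35+48$. Take $\Lambda=\rho$. Then $\sigma_{1232}$ is trivial and $\sigma_{1231}$ is the spin representation of $M$. The representation $\sigma_{0001}$ has highest weight $(2,2,2)$ and does not occur in $\tau$, so $m_{0001}=m_{o_2}=0$. Also $m_{1232}=0$, since $J_{\rho,1232}$ is trivial. From
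\[
I_{1232}=J_{1232}+J_{1231}+J_{o_2},\qquad I_{1231}=J_{1231}+J_{1221}+J_{0001}+J_{o_2}
\]
we get $\E_{\rho,1231}\simeq J_{\rho,1231}\oplus J_{\rho,1221}$.
\end{Ex}

\begin{Rem}
The case of trivial $\sigma$ is $\beta=\alpha$, $\Lambda=\rho+k\alpha$. For $\Sp(n,1)$ and $\F_4$, Theorem \ref{T2} shows that the small constituent is never unitary and that the large one always is. The large one is a discrete series for $\Sp(2,1)$ and $\F_4$, in agreement with \cite{AH}. This corrects the unitarity statements and some of the parameters in parts (3) and (4) of Theorem 2 in the first arXiv version of \cite{R1}.
\end{Rem}

\section{Wave front set of the residue representations}\label{s:wf}

The wave front set $\WF(V)$ is that of the character of $V$ at the identity \cite{Ho}. It is a closed union of nilpotent orbits, and it corresponds to the associated variety of $V$ \cite{SV}. So it is the union of the wave front sets of the composition factors, and tensoring with a finite-dimensional representation does not change it. By the translation principle, $\WF(J_{\Lambda,y})$ depends only on $y$, and we call it $\WF_y$. For the same reason the two limits in Theorem \ref{T2}, (5) have wave front sets $\WF_{o_{i-1}}$ and $\WF_{o_i}$.

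We use the following facts about the spherical principal series from \cite[\S5]{R1}. For $\Spin(2n,1)$ there is one nonzero nilpotent orbit. For $\Sp(n,1)$ and $\F_4$ there are two, and for $\SU(n,1)$ with $n\geq2$ there are three. One of them meets $\g_{\alpha/2}$ and is dense in the nilpotent cone, and the others meet $\g_\alpha$. The wave front sets of the composition factors of $I_{\rho,\alpha}$ are the closures of all the nilpotent orbits, each occurring once. The last statement also holds for $\SU(1,1)$, whose two nonzero orbits meet $\g_\alpha$.

\begin{Lemma}\label{l:wf}
If $y\xrightarrow{\gamma}x$, then $\WF_x\subset\WF_y$. Equality holds if $x\neq\alpha$ and $\gamma$ is the only ascent of $y$.
\end{Lemma}

\begin{proof}
The class $(1+s_\gamma)J_y$ is that of a direct summand of the tensor product of $J_y$ with a finite-dimensional representation. By \eqref{e:wg} it contains $J_x$, which gives the inclusion. In the second situation, $x$ has an ascent $\gamma'\ne\gamma$, and $\gamma'$ is not an ascent of $y$. So $(1+s_{\gamma'})J_x$ contains $J_y$.
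\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, (4)]
By Proposition \ref{p:comp}, the composition factors of $I_{\rho,\alpha}$ correspond to $\alpha$, to the vertices with an arrow to $\alpha$ and, if there are large vertices, to the one large vertex $y_0$ with $y_0^\sharp=\alpha$. There are directed paths from $y_0$ to all the others. By Lemma \ref{l:wf} and the facts above, $\WF_{y_0}$ is the whole nilpotent cone, and the vertices with an arrow to $\alpha$ give the closures of the nonzero orbits meeting $\g_\alpha$.

By Lemma \ref{l:wf}, a small vertex has the same wave front set as the last vertex before $\alpha$ on its path. For $\SU(n,1)$, the small vertices $(1,j)$ thus give the orbit of the discrete series $J_{o_0}$. The small vertices $(i,n+1)$ give the other orbit, that of $J_{o_n}$.

Let $y_*$ be the highest vertex with two ascents. It is $(2,n)$ for $\SU(n,1)$, $(2,4)$ for $\Sp(n,1)$ and $0111$ for $\F_4$. The vertex $y_0$ is respectively $(2,n)$, $(3,4)$ and $o_2$. Its path to $y_*$ involves no choice, so $\WF_{y_*}=\WF_{y_0}$. Every large vertex has a directed path to $y_*$, so its wave front set is the whole nilpotent cone.
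\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The first statement follows from Theorem \ref{T2}, (1). For $\Sp(n,1)$ and $a\ge0$, take
\[
\tau=(2a,a,0,\dots,0)\boxtimes[a+1],\qquad\sigma=(a,0,\dots,0)\boxtimes[a+1].
\]
By the branching rule in the proof of Proposition \ref{p:sp}, $[\tau|_M:\sigma]$ is the multiplicity of $[a+1]$ in $[a+1]^3$, which is $a+1$.

For $\Spin(2n,1)$ and $\SU(n,1)$, the representation $\E_{\Lambda,\beta}$ is irreducible. For the other groups the orbit closures are totally ordered. This gives the statement on wave front sets.

Finally, fix $\tau$ and suppose that $m_{\Lambda,y}>0$ for some $y\neq\alpha$. If $y=o_i$, there are finitely many possible $\Lambda$. If $y$ is a root with ascent $\gamma$, then $\sigma_{\Lambda,y}$ and $\sigma_{\Lambda,y+\gamma}$ both occur in $\tau$. So the projections of $\Lambda$ to the two distinct hyperplanes $y^\perp$ and $(y+\gamma)^\perp$ are bounded. Again there are finitely many possible $\Lambda$.
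\end{proof}

\appendix

\section{The Plancherel densities}

We use the Plancherel formula in rank one \cite{Ok}, \cite[Epilogue]{Wa}, \cite{Mi} in the following form. For a suitable Haar measure and all $\phi\in C_c^\infty(G)$,
\begin{equation}\label{e:planch}
\phi(e)=\sum_{\Lambda,i}d(\Lambda)\,\Theta_{J_{\Lambda,o_i}}(\phi)+\sum_{\sigma\in\hat M}\int_0^\infty\Theta_{I(\sigma,i\lambda)}(\phi)\,p_\sigma(\lambda)\,d\lambda,
\end{equation}
where, for $\lambda>0$,
\begin{equation}\label{e:p}
p_\sigma(\lambda)=|d(\Lambda_\sigma+i\lambda\alpha)|\cdot
\begin{cases}\tanh\pi\lambda&\text{if }\varepsilon_\sigma=\frac12,\\ \coth\pi\lambda&\text{if }\varepsilon_\sigma=0.\end{cases}
\end{equation}

The ratio of the constants in the two parts matters for Theorem \ref{T1}, and it can be checked as follows. By Hirzebruch proportionality, the formal degrees are $d(\Lambda)$ when the compact dual $U/K$ has volume one. The spherical representations of $U$ have highest weights $k\alpha$. Comparing the scalar heat kernels of $X$ and $U/K$ for small time then shows that $p_{\mathrm{triv}}(\lambda)\sim d(\rho+\lambda\alpha)$ as $\lambda\to\infty$, as in \eqref{e:p}.

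It remains to write the continuation of $p_\sigma$. The positive roots other than $\alpha$ which are not orthogonal to $\alpha$ form $q-1$ pairs $\{\gamma,-s_\alpha\gamma\}$. Each pair contributes a positive multiple of $-\lambda^2\ip\alpha\gamma^2-\ip{\Lambda_\sigma}\gamma^2$ to $d(\Lambda_\sigma+i\lambda\alpha)$. Hence
\[
|d(\Lambda_\sigma+i\lambda\alpha)|=(-1)^q\,i\,d(\Lambda_\sigma+i\lambda\alpha)\qquad(\lambda>0).
\]
At $\lambda=-it$, the second factor of \eqref{e:p} equals $i\cot\pi(t-\varepsilon_\sigma)$ in both cases. So $p_\sigma$ extends to the even meromorphic function given by
\begin{equation}\label{e:dens}
p_\sigma(-it)=(-1)^{q-1}\,d(\Lambda_\sigma+t\alpha)\,\cot\pi(t-\varepsilon_\sigma).
\end{equation}

\end{document}
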